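\documentclass[11pt,3p]{elsarticle}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{times}

\newcommand{\nats}{{\mathbb N}}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\tor}{{\mathbb T}}
\DeclareMathOperator{\Fac}{Fact}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\begin{document}

\sloppy

\begin{frontmatter}

\title{Words Whose Cyclic Complexity Does Not Tend to Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cyclic complexity $c_x(n)$ of an infinite word $x$ is the number of conjugacy classes among its factors of length $n$. Cassaigne, Fici, Sciortino and Zamboni proved that it is bounded only for ultimately periodic words, and found aperiodic words for which it is bounded along a subsequence. We determine all words with the latter property. We prove that $\liminf_{n\to\infty}c_x(n)<\infty$ if and only if either $x$ is an interleaving of finitely many interval codings of one irrational rotation, or $x$ is $n$-periodic outside a bounded number of residue classes for infinitely many $n$. In particular, such a word has pure discrete spectrum, and we show that this fails as soon as the bound is allowed to grow, however slowly. We also classify the recurrent aperiodic words for which the limit inferior takes its least value $2$. From this we deduce that the language of a coding of an irrational rotation by two arcs is determined by its cyclic complexity, extending the known theorem for Sturmian words. In contrast, we exhibit two essentially different words of linear factor complexity with the same cyclic complexity, which answers a question of the four authors.
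\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $p_x(n)$ be the number of factors of length $n$ of an infinite word $x$ over a finite alphabet. The work of Morse and Hedlund on this function has two parts. The first is a threshold: $p_x$ is bounded if $x$ is ultimately periodic, and $p_x(n)\geq n+1$ for all $n$ otherwise \cite{MoHe38}. The second is a description of the words at the threshold. These are the Sturmian words, which code irrational rotations of the circle \cite{MoHe40,CoHe73}.

The same two problems arise for every other measure of complexity. For abelian complexity they were treated by Coven and Hedlund \cite{CoHe73}. For maximal pattern complexity the threshold was found by Kamae and Zamboni \cite{KaZa}, and the recurrent extremal words were described only recently, by Le, Pavlov and Schlortt \cite{LPS}.

This paper concerns the \emph{cyclic complexity} $c_x(n)$, the number of factors of length $n$ counted up to cyclic permutation. It was introduced by Cassaigne, Fici, Sciortino and Zamboni \cite{CFSZ}, who solved the first problem: $c_x$ is bounded exactly when $x$ is ultimately periodic. Since $c_x$ is not monotone, the second problem is about its limit inferior, and here they gave examples. The limit inferior equals $2$, the least value for an aperiodic word, for Sturmian words and for certain Toeplitz words. It is finite for paperfolding words and infinite for the Thue-Morse word. Later work gave precise estimates for the Fibonacci and Thue-Morse words \cite{KrRa,Sh} and studied related functions \cite{CPZ,BeSh,LPV}. To our knowledge, no general condition for $c_x(n)$ to tend to infinity was known.

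We show that there are exactly two reasons why it may fail to do so. Call $x$ a \emph{rotation word} if it is obtained by interleaving finitely many codings of the same irrational rotation, each relative to a partition of the circle into finitely many intervals. The endpoints of the intervals are its \emph{cut points}. Call a residue class modulo $n$ a \emph{hole} of $x$ if $x$ is not constant on it, and let $h_x(n)$ be the number of holes, where a hole carrying $j$ different letters is counted $j-1$ times. Our main result is the following.

\begin{theorem}\label{theor1}
An infinite word $x$ satisfies $\liminf_{n\to\infty}c_x(n)<\infty$ if and only if $x$ is a rotation word or $\liminf_{n\to\infty}h_x(n)<\infty$.

More precisely, if $\liminf_{n\to\infty}c_x(n)=K<\infty$, then $x$ has a uniformly recurrent suffix $y$ which is a rotation word with at most $K$ cut points, or satisfies $h_y(n)\leq K-1$ for infinitely many $n$.
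\end{theorem}

No hypothesis is made on $x$, and the lengths at which $c_x$ is small may be arbitrarily sparse. It follows that $c_x(n)\to\infty$ whenever the subshift generated by $x$ is not uniquely ergodic, or does not have pure discrete spectrum, or has two multiplicatively independent eigenvalues (Corollary~\ref{cor:spectrum}). The theorem is optimal in the following sense: for every function $\gamma$ tending to infinity, there is a weakly mixing example with $c_x(n)\leq\gamma(n)$ infinitely often (Proposition~\ref{prop:sharp}).

Following \cite{CFSZ}, an aperiodic word has \emph{minimal cyclic complexity} if $\liminf_{n\to\infty}c_x(n)=2$. To describe these words, we call a coding of an irrational rotation by two complementary arcs, of arbitrary lengths, a \emph{two-arc word}. A \emph{one-hole morphism} is a morphism $0\mapsto ua$, $1\mapsto ub$, where $u$ is a possibly empty word and $a\neq b$ are letters. A \emph{one-hole Toeplitz word} is a limit $\lim_k\mu_1\circ\cdots\circ\mu_k(0)$, where $\mu_i(0)=u_i0$ and $\mu_i(1)=u_i1$ for nonempty binary words $u_i$.

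\begin{theorem}\label{theor2}
A recurrent aperiodic word has minimal cyclic complexity if and only if it has the same factors as $\mu(y)$, where $\mu$ is a one-hole morphism and $y$ is a two-arc word or a one-hole Toeplitz word.
\end{theorem}

Thus the Toeplitz examples of \cite{CFSZ} are essentially the only ones, while the Sturmian examples belong to a family with one more real parameter. The other main theorem of \cite{CFSZ} states that cyclic complexity determines the language of a Sturmian word. Our classification gives a different proof, which applies to the whole family and needs only large lengths.

\begin{theorem}\label{theor3}
Let $x$ be a two-arc word and let $y$ be any infinite word with $c_y(n)=c_x(n)$ for all large $n$. Then $\Fac(y)=\Fac(x)$ after a renaming of the letters.
\end{theorem}

It is asked in \cite{CFSZ} whether two aperiodic words of linear factor complexity can have the same cyclic complexity although their languages are not related by renaming or reversal. We show that they can, even if both have minimal cyclic complexity and factor complexity $n+O(1)$ (Proposition~\ref{prop:pair}).

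The closest earlier result is \cite[Theorem C]{LPS}. It states that a recurrent aperiodic binary word whose maximal pattern complexity is $O(n)$ along a subsequence is a rotation word or lies in a Toeplitz subshift with a fixed number of holes. These are the two families that reappear in Theorem~\ref{theor1}. The proof in \cite{LPS} starts from the fact that a minimal null subshift is an almost one-to-one extension of a group rotation. We have no such fact at our disposal, and we construct the rotation directly. To each length $n$ we attach a subgroup of $\ints/n\ints$. If $c_x(n)$ is small and this subgroup has large index, then $x$ has few holes. If the index is small, then one generator of the subgroup has large order, and it provides a rational approximation to the angle of rotation.

\section{Basics}\label{sec:def}

Let $A$ be a finite alphabet and $\nats=\{0,1,2,\ldots\}$. For $x=x_0x_1\cdots\in A^\nats$ we write $x[i,j)=x_i\cdots x_{j-1}$, and $\Fac(x)$ denotes the set of factors of $x$. A factor $u$ is \emph{right special} if $ua,ub\in\Fac(x)$ for two letters $a\neq b$. The words $vw$ and $wv$ are \emph{conjugate}, and $c_x(n)$ is the number of conjugacy classes that meet $\Fac(x)\cap A^n$.

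The word $x$ is \emph{aperiodic} if it is not ultimately periodic. It is \emph{recurrent} if each factor occurs infinitely often, and \emph{uniformly recurrent} if each factor occurs with bounded gaps. We use two standard facts \cite[Chap.~1]{Lo}. For every infinite word $x$ there is a uniformly recurrent word $y$ with $\Fac(y)\subseteq\Fac(x)$. If $y$ is uniformly recurrent, then every infinite word $z$ with $\Fac(z)\subseteq\Fac(y)$ is uniformly recurrent and satisfies $\Fac(z)=\Fac(y)$.

Let $\ints_n=\ints/n\ints$. A \emph{circular word} is a map $U:\ints_n\to A$. Its translates are defined by $(\tau_dU)(t)=U(t+d)$, and conjugacy classes of words of length $n$ are the same thing as translation orbits of circular words. We let $\dist(U,V)$ be the number of positions where $U$ and $V$ differ. Given $x$ and $n$, we define circular words $U_0,U_1,\ldots$ by
\[
U_i(t\bmod n)=x_t\qquad(i\leq t<i+n).
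\]
Then $U_i$ represents the conjugacy class of $x[i,i+n)$. Moreover $U_{i+1}=U_i$ if $x_i=x_{i+n}$, and $\dist(U_i,U_{i+1})=1$ otherwise. In the latter case the two words have different letter counts, so $c_x(n)\geq2$ for all $n\geq 1$ when $x$ is aperiodic.

For $s\in\ints_n$ let $A_s=\{x_t:t\equiv s\pmod n\}$, so that $h_x(n)=\sum_s(|A_s|-1)$. Since $U_i(s)\in A_s$, we have
\begin{equation}\label{eq:holes}
c_x(n)\leq\prod_{s}|A_s|\leq2^{h_x(n)}.
\end{equation}
Deleting a prefix of length $\ell$ does not increase $c_x(n)$ or $h_x(n)$, and decreases each by at most $\ell$.

Let $\tor=\mathbb R/\ints$, and let $\|\xi\|$ be the distance from $\xi$ to $0$ in $\tor$. Formally, $x$ is a \emph{rotation word with $r$ cut points} if there are an irrational $\theta$, an integer $m\geq1$, finite sets $B_0,\ldots,B_{m-1}\subset\tor$ with $\sum_s|B_s|=r$, and locally constant maps $\phi_s:\tor\setminus B_s\to A$ such that
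\[
x_{mt+s}=\phi_s(t\theta)\qquad\text{whenever }t\in\nats,\ 0\leq s<m\text{ and }t\theta\notin B_s.
\]
The condition $t\theta\notin B_s$ fails for at most $r$ pairs $(t,s)$, and we call $x$ \emph{regular} if it never fails. Every suffix of a rotation word is a rotation word with the same number of cut points, and some suffix is regular. Conversely, if a suffix of $x$ is a rotation word, then so is $x$, because finitely many positions can be exempted by adding cut points.

A \emph{two-arc word} with parameters $(\theta,\beta)$ is defined by $y_t=1$ if $t\theta\in I$ and $y_t=0$ otherwise. Here $\theta$ is irrational and $I$ is an open arc of length $\beta\in(0,1)$ whose endpoints are not in $\nats\theta$. Such a word is uniformly recurrent and aperiodic. Its language depends only on $(\theta,\beta)$ and is unchanged when $\theta$ is replaced by $-\theta$. The Sturmian languages are those with $\beta=\theta$.

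Finally, let $p_k/q_k$ ($k\geq1$) be the convergents of $\theta$ and put $\delta_k=q_k\theta-p_k$. We recall from \cite{Kh} that the $\delta_k$ alternate in sign, that $|\delta_k|<1/q_{k+1}$, and that $\|j\theta\|\geq|\delta_k|$ for $1\leq j\leq q_k$. Also $q_kp_{k+1}-q_{k+1}p_k=\pm1$, so $(q_k,\delta_k)$ and $(q_{k+1},\delta_{k+1})$ form a basis of the lattice $\{(j,j\theta-i):i,j\in\ints\}$.

\section{Cyclic Complexity Tends to Infinity Outside Two Families of Words}\label{sec:theor1}

This section contains the proof of Theorem~\ref{theor1}. We begin with the reduction to uniformly recurrent words.

\begin{lemma}\label{lem:ur}
If $\liminf_{n\to\infty}c_x(n)<\infty$, then some suffix of $x$ is uniformly recurrent.
\end{lemma}

\begin{proof}
Let $y$ be uniformly recurrent with $\Fac(y)\subseteq\Fac(x)$, and call a finite word \emph{foreign} if it is not a factor of $y$. Suppose that no suffix of $x$ is uniformly recurrent. Then every suffix contains a foreign word, so $x$ contains infinitely many pairwise disjoint occurrences of foreign words.

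For a circular word $U$, let $\nu(U)$ be the largest number of pairwise disjoint arcs of $\ints_n$ along which $U$ reads a foreign word. This number is invariant under translation, and it changes by at most $1$ when one letter is changed. Fix $k\geq1$. For all large $n$ we have $\nu(U_0)\geq k$. On the other hand, there is $i$ with $x[i,i+n)\in\Fac(y)$. Every arc along which $U_i$ reads a foreign word contains the position $i\bmod n$, so $\nu(U_i)\leq1$. Hence $\nu$ takes each of the values $1,\ldots,k$ on $U_0,\ldots,U_i$, and $c_x(n)\geq k$. Thus $c_x(n)\to\infty$.
\end{proof}

The next lemma describes what happens at a single length. The generating set in its proof is the usual one for a group acting on a connected graph (see \cite[Chap.~I]{Se}).

\begin{lemma}\label{lem:group}
Let $x\in A^\nats$ and $c_x(n)\leq K$. There are a divisor $m$ of $n$ and a generating set $S$ of the subgroup $H=m\ints/n\ints$ of $\ints_n$, with $0\in S=-S$, such that:
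\begin{enumerate}
\item $h_x(m)\leq K-1$;
\item for each $d\in S$ there is a circular word $V$ with $\dist(V,U_0)\leq K-1$ and $\dist(\tau_dV,V)\leq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $K=c_x(n)$. Consider the graph whose vertices are all translates of the $U_i$, two vertices being adjacent if they differ in exactly one position. The group $\ints_n$ acts on this graph with $K$ orbits of vertices. All the $U_i$ lie in one connected component $\mathcal C$, which therefore meets every orbit. Let
\[
H=\{d\in\ints_n:\tau_d\mathcal C=\mathcal C\},
\]
and let $m$ be the index of $H$. If $V$ and $\tau_dV$ both lie in $\mathcal C$, then $d\in H$. So $H$ has exactly $K$ orbits in $\mathcal C$.

Let $R$ be maximal among the connected subsets of $\mathcal C$ that contain $U_0$ and meet each $H$-orbit at most once. By maximality, every neighbour of a vertex of $R$ is an $H$-translate of a vertex of $R$. So the union of the $H$-translates of $R$ is closed under adjacency, and hence equals $\mathcal C$. Thus $|R|=K$. We fix a spanning tree of $R$. It has $K-1$ edges, so any two elements of $R$ are at distance at most $K-1$. Put
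\[
S=\{d\in H:\dist(\tau_dV,V')\leq1\text{ for some }V,V'\in R\}.
\]
Then $0\in S=-S$. For $d,V,V'$ as in this definition we have $\dist(\tau_dV,V)\leq1+(K-1)$, which gives (2).

Let $H'$ be the subgroup generated by $S$. Every neighbour of a vertex of $R$ is an $S$-translate of a vertex of $R$, so the $H'$-translates of $R$ also cover $\mathcal C$. Given $d\in H$, write $\tau_dU_0=\tau_{d'}V$ with $d'\in H'$ and $V\in R$. Then $\tau_{d-d'}U_0=V$, so $d-d'\in S$ and $d\in H'$. Thus $S$ generates $H$.

It remains to prove (1). Fix a coset $C$ of $H$, and let $e_C$ be the number of edges of the spanning tree that change a letter at a position in $C$. Form a graph on $A$ by joining two letters if one of these $e_C$ edges replaces one by the other. Let $A'$ be a component of this graph containing a letter of $U_0|_C$. Then $|A'|\leq e_C+1$. For $V\in\mathcal C$ put
\[
Z(V)=\{t\in C:V(t)\in A'\}.
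\]
By construction $Z$ is constant on $R$. Since $Z(\tau_dV)=Z(V)-d$ for $d\in H$, the cardinality $|Z(V)|$ is constant on $\mathcal C$. For adjacent vertices, the two sets differ in at most one element and have the same cardinality, so they are equal. Hence $Z$ itself is constant on $\mathcal C$. Its value is a nonempty $H$-invariant subset of $C$, so it is all of $C$.

In particular $x_i=U_i(i)\in A'$ whenever $i\bmod n$ lies in $C$. So the residue class modulo $m$ corresponding to $C$ contributes at most $e_C$ to $h_x(m)$. Summing over the cosets gives $h_x(m)\leq K-1$.
\end{proof}

When $H$ is large, we shall find an element of large order in $S$. We use the classical bound for the diameter of a graph in terms of its minimum degree.

\begin{lemma}\label{lem:order}
Let $S$ generate a finite abelian group $H$, with $0\in S=-S$. Suppose that some element of $H$ is not a sum of fewer than $\Delta$ elements of $S$, where $\Delta>0$. Then $S$ contains an element of order at least $\Delta^2/(3|H|)$.
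\end{lemma}

\begin{proof}
Let $D\geq\Delta$ be the diameter of the Cayley graph, and let $g_0,\ldots,g_D$ be a shortest path of length $D$. The sets $g_0+S,g_3+S,g_6+S,\ldots$ are pairwise disjoint, so $|S|\leq3|H|/D$. If $M$ is the largest order of an element of $S$, then each element of $H$ has the form $\sum_{d\in S}a_dd$ with $0\leq a_d<M$. Hence $D\leq M|S|\leq3M|H|/D$.
\end{proof}

\begin{proposition}\label{prop:main}
Let $x$ be uniformly recurrent and aperiodic, with $c_x(n)\leq K$ for infinitely many $n$. Then $h_x(m)\leq K-1$ for infinitely many $m$, or some suffix of $x$ is a rotation word with at most $K$ cut points.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:group} to each $n$ with $c_x(n)\leq K$. If the resulting integers $m$ are unbounded, the first alternative holds. Otherwise we restrict $n$ to an infinite set on which $m$ is constant. We shall pass to further infinite subsets without changing notation.

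\medskip

\emph{Step 1: a generator of large order.} Since $x$ is aperiodic, it has a factor of length $m+1$ whose first and last letters differ. This factor occurs with bounded gaps, so there is $\epsilon>0$ such that $\dist(\tau_mU_0,U_0)\geq\epsilon n$ for all large $n$. By Lemma~\ref{lem:group}(2), each $d\in S$ satisfies $\dist(\tau_dU_0,U_0)\leq3K$. The function $d\mapsto\dist(\tau_dU_0,U_0)$ is subadditive, so the element $m\in H$ is not a sum of fewer than $\epsilon n/(3K)$ elements of $S$. By Lemma~\ref{lem:order}, some $d\in S$ has order
\[
N\geq\frac{\epsilon^2n}{27K^2}.
\]
The integer $g=n/N=\gcd(d,n)$ is therefore bounded, and we may assume that it does not depend on $n$.

\medskip

\emph{Step 2: a rational rotation.} Let $V$ be the circular word attached to $d$ by Lemma~\ref{lem:group}(2). Write $d=gd'$, let $e$ be an inverse of $d'$ modulo $N$, and put $\theta_n=e/N\in\tor$. For $0\leq s<g$ define $\phi_{n,s}:\tor\to A$ by
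\[
\phi_{n,s}(\xi)=V(s+jd)\qquad\text{for }\xi\in[j/N,(j+1)/N),\quad0\leq j<N.
\]
The positions $s+jd$ list $\ints_n$ exactly once. So these $g$ step functions have $\dist(\tau_dV,V)\leq K$ discontinuities in total. Since $ed\equiv g\pmod n$, we have $V(gt+s)=\phi_{n,s}(t\theta_n)$ for every $t$.

The set $E_n=\{i<n:x_i\neq V(i)\}$ has at most $K-1$ elements. By a diagonal argument, we may assume that each $i\in\nats$ lies in $E_n$ either for all large $n$ or for only finitely many $n$. At most $K-1$ integers are of the first kind. Hence there is $t_0$ such that, for each fixed $t\geq t_0$ and each $s$,
\begin{equation}\label{eq:approx}
x_{gt+s}=\phi_{n,s}(t\theta_n)\qquad\text{for all large }n.
\end{equation}
By compactness we may also assume that $\theta_n$ converges to some $\theta\in\tor$.

\medskip

\emph{Step 3: $\theta$ is irrational.} Suppose that $q\theta=0$ for some $q\geq1$. Then $q\theta_n$ is represented by a real number $\eta_n$ tending to $0$. Fix $s$, $t\geq t_0$ and $L\geq1$. For large $n$ the points
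\[
(t+qj)\theta_n=t\theta_n+j\eta_n\qquad(0\leq j\leq L)
\]
lie in monotone order on a short arc, so $\phi_{n,s}$ changes value at most $K$ times along them. By \eqref{eq:approx}, and since $L$ is arbitrary, the sequence $(x_{g(t+qj)+s})_{j\geq0}$ changes value at most $K$ times. It is thus eventually constant. Applying this for $t_0\leq t<t_0+q$ and all $s$, we find that $x$ is ultimately periodic, a contradiction.

\medskip

\emph{Step 4: passage to the limit.} We may assume that, for each $s$, the number of discontinuities of $\phi_{n,s}$ is independent of $n$ and that these discontinuities converge. Let $B_s$ be the set of their limits, so that $\sum_s|B_s|\leq K$. Choose a point in each component of $\tor\setminus B_s$. We may assume that the value of $\phi_{n,s}$ at this point is independent of $n$, and we let $\phi_s$ take this value on the whole component.

A compact subarc of a component contains no discontinuity of $\phi_{n,s}$ when $n$ is large. So if $\xi_n\to\xi\notin B_s$, then $\phi_{n,s}(\xi_n)=\phi_s(\xi)$ for all large $n$. By \eqref{eq:approx}, we get $x_{gt+s}=\phi_s(t\theta)$ whenever $t\geq t_0$ and $t\theta\notin B_s$. The suffix of $x$ starting at $gt_0$ is thus a rotation word with at most $K$ cut points.
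\end{proof}

For the converse we compare $c_x(n)$ with the number $f_x(n)$ of factors of length $n+1$ whose first and last letters differ. Such factors were counted in \cite{CFSZ} for the Thue-Morse word. For $1\leq k\leq n/2$, let $e_x(n,k)$ be the number of factors $ua$, with $|u|=n$ and $a\in A$, such that the suffix of $u$ of length $k$ is right special. The lower bound below will be needed in Section~\ref{sec:theor3}.

\begin{lemma}\label{lem:ends}
For every infinite word $x$ and $1\leq k\leq n/2$,
\[
f_x(n)-e_x(n,k)\leq c_x(n)\leq f_x(n)+1.
\]
\end{lemma}

\begin{proof}
Consider a conjugacy class other than that of $x[0,n)$, and let $i\geq1$ be least such that $x[i,i+n)$ belongs to it. Then $U_{i-1}\neq U_i$, so the end letters of $x[i-1,i+n)$ differ. This factor determines the class, which proves the upper bound.

Now consider the factors $ua$ counted by $f_x(n)$ but not by $e_x(n,k)$. For these, $u$ is not right special, so $u$ determines $a$. Suppose that two distinct such factors $ua$ and $u'a'$ satisfy $u=vw$ and $u'=wv$, with $v$ and $w$ nonempty. By symmetry we may assume $|w|\geq n/2\geq k$. The word $w$ is followed by $a$ in $ua$. In $u'$ it is followed by the first letter of $u$, which is not $a$. So $w$ is right special, and so is its suffix of length $k$, a contradiction. The words $u$ are therefore pairwise nonconjugate, which proves the lower bound.
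\end{proof}

\begin{proposition}\label{prop:rot}
If $x$ is a regular rotation word with $r$ cut points, then $c_x(n)\leq r^2+1$ for infinitely many $n$.
\end{proposition}

\begin{proof}
Let $\theta,m,B_s,\phi_s$ define $x$. Take $q=q_k\geq2$, $\delta=\delta_k$ and $n=mq$. Suppose that $x_i\neq x_{i+n}$, where $i=mt+s$. Then $\phi_s(t\theta)\neq\phi_s(t\theta+\delta)$. So for some $b\in B_s$ the point $t\theta$ lies in the open arc $J$ of length $|\delta|$ between $b-\delta$ and $b$. There are $r$ choices for $(s,b)$, and we fix one.

The factor $x[i,i+n+1)$ is determined by the values $\phi_{s'}(t\theta+j\theta)$ for $0\leq s'<m$ and $0\leq j\leq q$. It therefore depends only on the component containing $t\theta$ when the points $b'-j\theta$ ($b'\in B_{s'}$, $0\leq j\leq q$) are removed from $J$. For fixed $(s',b')$, these points are at mutual distances at least $|\delta|$. So at most one of them lies in $J$, and none does if $(s',b')=(s,b)$. Hence there are at most $r$ components, and $f_x(n)\leq r^2$. We conclude by Lemma~\ref{lem:ends}.
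\end{proof}

\noindent{\bf Theorem 1.}
{\it An infinite word $x$ satisfies $\liminf c_x(n)<\infty$ if and only if $x$ is a rotation word or $\liminf h_x(n)<\infty$. If $\liminf c_x(n)=K<\infty$, then $x$ has a uniformly recurrent suffix $y$ which is a rotation word with at most $K$ cut points, or satisfies $h_y(n)\leq K-1$ for infinitely many $n$.}

\begin{proof}
If $\liminf h_x(n)<\infty$, we apply \eqref{eq:holes}. If $x$ is a rotation word, we apply Proposition~\ref{prop:rot} to a regular suffix. In both cases $\liminf c_x(n)<\infty$.

Conversely, let $\liminf c_x(n)=K<\infty$. By Lemma~\ref{lem:ur}, $x$ has a uniformly recurrent suffix $y$, and $c_y(n)\leq K$ infinitely often. If $y$ is ultimately periodic, then it is periodic, and $h_y$ vanishes at the multiples of its period. Otherwise Proposition~\ref{prop:main} applies. This proves the second assertion, after replacing $y$ by a suffix if necessary. Restoring the deleted prefix preserves both the property of being a rotation word and the finiteness of $\liminf h_y(n)$, so the first assertion follows.
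\end{proof}

\section{Minimal Cyclic Complexity Comes from One Hole or Two Arcs}\label{sec:theor2}

We now prove Theorem~\ref{theor2}. For two-arc words, Proposition~\ref{prop:rot} only gives the bound $5$. The value $2$ need not be attained at every convergent, but it is attained at one of any two consecutive ones.

\begin{lemma}\label{lem:two}
Let $y$ be a two-arc word with parameters $(\theta,\beta)$. For every $k\geq1$, we have $c_y(q_k)=2$ or $c_y(q_{k+1})=2$.
\end{lemma}

\begin{proof}
Write $p/q=p_k/q_k$ and $\delta=\delta_k$. The factor $y[i,i+q)$ records which of the points
\begin{equation}\label{eq:points}
i\theta+\frac{tp}{q}+\frac{t\delta}{q}\qquad(0\leq t<q)
\end{equation}
lie in $I$. The terms $t\delta/q$ differ from one another by less than $1/q$, so these points have the same cyclic order as the points $tp/q$. Hence the letter $1$ occurs at those $t$ for which $tp$ lies in some set of consecutive residues modulo $q$. Since $p$ is invertible modulo $q$, the conjugacy class of the factor is determined by its number of $1$'s.

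Suppose that $c_y(q)>2$. Then there is $\ell$ with $1\leq\ell\leq q-1$ such that one factor of length $q$ has more than $\ell$ letters $1$ and another has fewer than $\ell$. So among the gaps between the points \eqref{eq:points}, some $\ell$ consecutive gaps have total length less than $\beta$, and some $\ell$ consecutive gaps have total length greater than $\beta$.

Let $0<j<q$ satisfy $jp\equiv\ell\pmod q$. A run of $\ell$ gaps leads from an index $t$ to $t+j$ or $t+j-q$. Its length is accordingly $\lambda=\ell/q+j\delta/q$ or $\lambda-\delta$, and $\lambda\equiv j\theta\pmod1$. Putting $\eta=\lambda-\beta$, we have shown:

\smallskip

$(*)$ If $c_y(q_k)>2$, there are an integer $0<j<q_k$ and a real number $\eta$ strictly between $0$ and $\delta_k$ with $\eta\equiv j\theta-\beta\pmod1$.

\smallskip

Suppose that this occurs for both $k$ and $k+1$, with pairs $(j,\eta)$ and $(j',\eta')$. Assume $\delta_k>0>\delta_{k+1}$, the other case being obtained by changing all signs in the second coordinate. The vector $(j'-j,\eta'-\eta)$ belongs to the lattice with basis $(q_k,\delta_k)$, $(q_{k+1},\delta_{k+1})$. So there are integers $a,b$ with
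\[
-q_k<aq_k+bq_{k+1}<q_{k+1},\qquad\delta_{k+1}-\delta_k<a\delta_k+b\delta_{k+1}<0.
\]
The first pair of inequalities excludes the cases $a\geq0,b\geq1$ and $a\leq-1,b\leq0$. The second pair excludes the cases $a\geq0,b\leq0$ and $a\leq-1,b\geq1$. No case remains, so one of $c_y(q_k)$ and $c_y(q_{k+1})$ is at most $2$. It equals $2$ because $y$ is aperiodic.
\end{proof}

\noindent{\bf Theorem 2.}
{\it A recurrent aperiodic word $x$ has minimal cyclic complexity if and only if it has the same factors as $\mu(y)$, where $\mu$ is a one-hole morphism and $y$ is a two-arc word or a one-hole Toeplitz word.}

\begin{proof}
Suppose that $\Fac(x)=\Fac(\mu(y))$, and let $\ell=|\mu(0)|$. Every factor of $\mu(y)$ of length $\ell n$ is conjugate to $\mu(v)$ for some factor $v$ of $y$ of length $n$. Hence $c_x(\ell n)\leq c_y(n)$. If $y$ is a two-arc word, then $c_y(n)=2$ infinitely often by Lemma~\ref{lem:two}. If $y$ is a one-hole Toeplitz word, then $h_y(n)\leq1$ for $n=|\mu_1\circ\cdots\circ\mu_k(0)|$, and $c_y(n)\leq2$ by \eqref{eq:holes}; this case is already in \cite{CFSZ}. Since $x$ is aperiodic, it has minimal cyclic complexity.

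Conversely, suppose that $x$ has minimal cyclic complexity. Being recurrent, it has the same factors as each of its suffixes, so it is uniformly recurrent by Lemma~\ref{lem:ur}. We apply Proposition~\ref{prop:main} with $K=2$.

\medskip

\emph{Case 1: a suffix of $x$ is a rotation word with at most two cut points.} We may take this suffix to be regular. If $|B_s|\leq1$, then $\phi_s$ is constant. Since $x$ is aperiodic, exactly one $\phi_s$ is nonconstant, and it takes two distinct values on two complementary arcs. Deleting a few more letters, we may assume that this happens for $s=m-1$. The suffix is then the image of a two-arc word under a one-hole morphism of length $m$.

\medskip

\emph{Case 2: $h_x(m)\leq1$ for infinitely many $m$.} For these $m$ we have $h_x(m)=1$, by aperiodicity. If $m$ and $m'$ are two of them, then every hole modulo $\operatorname{lcm}(m,m')$ lies in the hole modulo $m$ and in the hole modulo $m'$. So $h_x(\operatorname{lcm}(m,m'))=1$ as well. We obtain integers $m_0<m_1<\cdots$, each dividing the next, with $h_x(m_k)=1$. The corresponding holes are nested, so they all carry the same two letters $a$ and $b$.

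Let $W_k$ be the word of length $m_k-1$ that separates consecutive positions of the hole modulo $m_k$. As the holes are nested, for $k\geq1$ we have
\[
W_k=W_{k-1}a_1W_{k-1}a_2\cdots a_jW_{k-1},\qquad j=m_k/m_{k-1}-1\geq1,
\]
with $a_1,\ldots,a_j\in\{a,b\}$. Let $u_k$ be the word $a_1\cdots a_j$ with $a,b$ renamed $0,1$. Put $\mu_k(0)=u_k0$, $\mu_k(1)=u_k1$, $\mu(0)=W_0a$ and $\mu(1)=W_0b$. By induction, $\mu\circ\mu_1\circ\cdots\circ\mu_k$ sends $0$ to $W_ka$ and $1$ to $W_kb$. So the one-hole Toeplitz word $y$ defined by the $\mu_k$ satisfies $\Fac(\mu(y))\subseteq\Fac(x)$. Equality follows from the uniform recurrence of $x$.
\end{proof}

By Lemma~\ref{lem:ur}, a nonrecurrent word of minimal cyclic complexity is obtained by adding a finite prefix to one of the words of Theorem~\ref{theor2}.

\section{Cyclic Complexity Determines the Language of a Two-Arc Word}\label{sec:theor3}

To prove Theorem~\ref{theor3}, we first show that the parameters of a two-arc word can be read from its cyclic complexity. After exchanging the letters, we may assume $\beta\leq1/2$. Put $\kappa=1$ if $\beta\in\ints\theta+\ints$, and $\kappa=2$ otherwise. We use the usual correspondence between factors and arcs of the circle (see \cite{AlBe}).

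\begin{proposition}\label{prop:asym}
Let $x$ be a two-arc word with parameters $(\theta,\beta)$, where $\beta\leq1/2$. Then
\begin{equation}\label{eq:asym}
\frac{c_x(n)}{n}=2\kappa\min(\|n\theta\|,\beta)+o(1)\qquad(n\to\infty).
\end{equation}
\end{proposition}

\begin{proof}
Let $D_n$ be the set of points $b-j\theta$, where $b$ is an endpoint of $I$ and $0\leq j<n$. Call the components of $\tor\setminus D_n$ the \emph{$n$-cells}. Up to a bounded number of points, $D_n$ consists of $\kappa$ disjoint orbit segments of length $n$. By equidistribution, an arc $J$ therefore contains $\kappa n|J|+o(n)$ of the $n$-cells, uniformly in $J$.

All points of an $n$-cell have the same coding of length $n$, and these codings are the factors of $x$ of length $n$. Choose $n_0$ such that every orbit enters $I$ in fewer than $n_0$ steps. We claim that distinct $n$-cells have distinct codings when $n\geq n_0$. Let $\xi,\xi'$ lie in distinct $n$-cells. If $\|\xi-\xi'\|<\beta$, then for some $j<n$ the short arc from $\xi+j\theta$ to $\xi'+j\theta$ contains an endpoint of $I$. It cannot contain both, so the codings differ at $j$. If $\|\xi-\xi'\|\geq\beta$, then the codings differ at the first $j$ with $\xi+j\theta\in I$. This proves the claim.

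For large $n$, it follows that $f_x(n)$ is the number of $(n+1)$-cells in the symmetric difference of $I$ and $I-n\theta$. Up to endpoints, this set consists of two arcs of length $\min(\|n\theta\|,\beta)$. Hence
\[
f_x(n)=2\kappa n\min(\|n\theta\|,\beta)+o(n).
\]

Now fix $k\geq n_0$, and let $\lambda_k$ be the largest length of a $k$-cell. A right special factor of length $k$ comes from a $k$-cell that contains a point of $D_{k+1}\setminus D_k$, and there are at most two such cells. The factors counted by $e_x(n,k)$ come from $(n+1)$-cells inside their translates by $-(n-k)\theta$. So $e_x(n,k)\leq2\kappa\lambda_kn+o(n)$. Since $\lambda_k\to0$ as $k\to\infty$, Lemma~\ref{lem:ends} gives \eqref{eq:asym}.
\end{proof}

\begin{example}
The Fibonacci word $F$ has $\theta=\beta=(3-\sqrt5)/2$. So $\limsup c_F(n)/n=3-\sqrt5$, which is the value conjectured by Krawchuk and Rampersad \cite{KrRa}.
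\end{example}

\noindent{\bf Theorem 3.}
{\it Let $x$ be a two-arc word and let $y$ be any infinite word with $c_y(n)=c_x(n)$ for all large $n$. Then $\Fac(y)=\Fac(x)$ after a renaming of the letters.}

\begin{proof}
Let $x$ have parameters $(\theta,\beta)$ with $\beta\leq1/2$. By Lemma~\ref{lem:two} we have $\liminf c_y(n)=2$, so $y$ has a uniformly recurrent suffix $z$ by Lemma~\ref{lem:ur}. Since $c_z(n)=c_y(n)+O(1)$, formula \eqref{eq:asym} also holds with $c_z$ in place of $c_x$. In particular $c_z$ is unbounded, so $z$ is aperiodic. As $c_z\leq c_y$, it has minimal cyclic complexity, and Theorem~\ref{theor2} applies to it.

\medskip

\emph{Step 1: up to renaming, $z$ has the factors of a two-arc word.} Otherwise, Theorem~\ref{theor2} gives $\Fac(z)=\Fac(\mu(z'))$ for some binary word $z'$ and some one-hole morphism $\mu$ of length $k\geq2$. (In the Toeplitz case, we absorb $\mu_1$ into $\mu$.) By uniform recurrence and aperiodicity, there is $\ell$ such that every factor of $\mu(z')$ of length $\ell$ contains two different letters at distance $k$. These letters must lie in the unique hole modulo $k$. Hence all occurrences in $\mu(z')$ of a factor $v$ with $|v|\geq\ell$ start in the same residue class $\pi(v)\in\ints_k$.

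If $vw$ and $wv$ are both factors and $|v|,|w|\geq\ell$, then $\pi(w)=\pi(v)+|v|$ and $\pi(v)=\pi(w)+|w|$. So $k$ divides $|vw|$. For $n\equiv1\pmod k$, each conjugacy class therefore contains at most $2\ell$ factors of length $n$, and $c_z(n)\geq(n+1)/(2\ell)$. But $\|n\theta\|$ is arbitrarily small for arbitrarily large $n\equiv1\pmod k$. This contradicts \eqref{eq:asym}.

\medskip

\emph{Step 2: the parameters agree.} Let $\theta'$, $\beta'\leq1/2$ and $\kappa'$ belong to the two-arc word found in Step 1. The closure $G$ of $\{(n\theta,n\theta'):n\in\nats\}$ is a subgroup of $\tor^2$, and each of its points is a limit along a sequence of integers $n$ tending to infinity. Applying Proposition~\ref{prop:asym} to both words, we get
\[
\kappa\min(\|\xi\|,\beta)=\kappa'\min(\|\xi'\|,\beta')\qquad\text{for all }(\xi,\xi')\in G.
\]
So both projections from $G$ onto $\tor$ have trivial kernel. Thus $G$ is the graph of a continuous automorphism of $\tor$, that is, $\xi'=\pm\xi$ on $G$. This gives $\theta'=\pm\theta$. Taking $\xi$ small gives $\kappa'=\kappa$, and taking $\xi=1/2$ gives $\beta'=\beta$. After renaming, we have $\Fac(x)=\Fac(z)\subseteq\Fac(y)$.

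\medskip

\emph{Step 3: $y$ has no other factor.} Suppose that $v\in\Fac(y)\setminus\Fac(x)$, and let $a$ be the first letter of $v$. Let $w$ be the longest power of $a$, possibly empty, that belongs to $\Fac(x)$. Since $w$ occurs infinitely often in $z$, the word $y$ has arbitrarily long factors of the form $vv'w$. Every conjugate of such a word contains $v$ or $wa$, and so is not a factor of $x$. Hence $c_y(n)>c_x(n)$ for infinitely many $n$, a contradiction.
\end{proof}

Theorem~\ref{theor3} does not extend to the images of two-arc words under one-hole morphisms. This answers the question of \cite{CFSZ} mentioned in the introduction.

\begin{proposition}\label{prop:pair}
There are uniformly recurrent words $x,x'$ over four letters such that $c_x=c_{x'}$, both have minimal cyclic complexity and factor complexity at most $n+55$, and $\Fac(x')$ is not obtained from $\Fac(x)$ by renaming letters, with or without reversal.
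\end{proposition}

\begin{proof}
Let $\mu(a)=223a$ for $a\in\{0,1\}$. We first show that, for a binary word $z$, the function $c_{\mu(z)}$ is determined by $c_z$ and $p_z$.

The factors of $\mu(z)$ of length $4j$ are conjugate to the words $\mu(v)$, where $v\in\Fac(z)$ and $|v|=j$. Two words $\mu(v),\mu(v')$ are conjugate if and only if $v,v'$ are. So $c_{\mu(z)}(4j)=c_z(j)$. Now let $4\nmid n$. The factors of length $n$ that contain no letter from $\{0,1\}$ do not depend on $z$. The others are the words of length $n$ of the form
\[
w\,v_1\,223\,v_2\,223\cdots223\,v_j\,w',
\]
where $v=v_1\cdots v_j\in\Fac(z)$, $j\geq1$, $w$ is a suffix of $223$ and $w'$ is a prefix of $223$. On a circle, the letters $v_i$ are separated by $j-1$ copies of $223$ and by the word $w'w$, whose length $n-4j+3$ is not $3$. Hence the conjugacy class determines the pair $(v,w'w)$, and conversely. The number of classes with a given $j$ is thus $p_z(j)$ times a number that depends only on $n$ and $j$. This proves our assertion.

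Let $y$ and $y'$ be the images of the Fibonacci word $F$ under $a\mapsto001011a$ and $a\mapsto110100a$ respectively. Since $\Fac(F)$ is closed under reversal, $\Fac(y')$ is the reversal of $\Fac(y)$. So $c_y=c_{y'}$ and $p_y=p_{y'}$, and the words $x=\mu(y)$ and $x'=\mu(y')$ have the same cyclic complexity. Both are images of $F$ under one-hole morphisms of length $28$. They are therefore uniformly recurrent and aperiodic, and have minimal cyclic complexity by Theorem~\ref{theor2}. Their factor complexity is at most $28(\lceil n/28\rceil+1)\leq n+55$.

The letters $0,1,2,3$ have the same frequencies in $x$ and in $x'$, and these four frequencies are distinct. So the only possible renaming is the identity. Reversal is excluded because $23$ occurs in both words and $32$ in neither. Finally, each occurrence of $110$ in $y$ is followed by $001$ or $010$. Hence $110100\notin\Fac(y)$, and $001011\notin\Fac(y')$. It follows that $\mu(001011)$ is a factor of $x$ but not of $x'$.
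\end{proof}

\section{The Limit Inferior and the Spectrum}\label{sec:spec}

We let $X$ be the closure of the orbit of $x$ under the shift $\sigma$, and refer to \cite{Fogg} for the spectral notions used below.

\subsection{Words with Finite Limit Inferior}

\begin{corollary}\label{cor:spectrum}
If $\liminf_{n\to\infty}c_x(n)<\infty$, then $X$ is uniquely ergodic and has pure discrete spectrum. Moreover, modulo roots of unity, its group of eigenvalues has rank at most one.
\end{corollary}

\begin{proof}
Deleting a prefix of $x$ does not change the invariant measures of $X$. By Theorem~\ref{theor1}, there are two cases.

Suppose that $x$ is a regular rotation word. Then it codes an orbit of the minimal rotation by $(\theta/m,1)$ on $\tor\times\ints_m$, relative to a partition with finite boundary. So all factors have uniform frequencies, and the unique invariant measure is the image of Haar measure. The system is a measurable factor of this rotation, which gives the result.

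Suppose instead that $h_x(n)\leq K$ for infinitely many $n$. For these $n$, the word $x$ agrees with an $n$-periodic word outside $K$ residue classes. Since $K/n\to0$, all factors again have uniform frequencies. The invariant measure $\mathbb P$ satisfies $\mathbb P(z_0\neq z_{jn})\leq K/n$ for every $j$. By the mean ergodic theorem for $\sigma^n$, the indicator function of $\{z:z_0=a\}$ is within $\sqrt{K/n}$ in $L^2$ of a $\sigma^n$-invariant function with values in $[0,1]$. Taking products of shifts, we see that the indicator of each cylinder is an $L^2$-limit of functions invariant under powers of $\sigma$. So $L^2$ is spanned by eigenfunctions whose eigenvalues are roots of unity.
\end{proof}

\begin{example}
The Thue-Morse, Rudin-Shapiro and Chacon subshifts do not have pure discrete spectrum \cite[Chap.~5]{Fogg}. The Tribonacci subshift is measurably isomorphic to a minimal translation of $\tor^2$ \cite{Ra}, so its group of eigenvalues has rank two. For all four words, $c_x(n)$ tends to infinity. For the Thue-Morse word this recovers a result of \cite{CFSZ}.
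\end{example}

\subsection{Slowly Growing Bounds}

We finish by showing that the constant bound in Theorem~\ref{theor1} cannot be relaxed. The construction alternates between long periodic stretches and Chacon's device for destroying eigenvalues \cite{Ch}.

\begin{proposition}\label{prop:sharp}
Let $\gamma:\nats\to\mathbb R$ tend to infinity. There is a uniformly recurrent word $x$, containing both $0$ and $1$, such that $c_x(n)\leq\gamma(n)$ for infinitely many $n$ and every ergodic invariant measure on $X$ is weakly mixing. In particular, $x$ belongs to neither family of Theorem~\ref{theor1}.
\end{proposition}

\begin{proof}
We construct words $u_k,v_k$ of coprime lengths, starting from $u_0=0$ and $v_0=1$. Given $u=u_k$ and $v=v_k$, choose $N\geq2$ so large that $n_k=N|u|+|v|$ satisfies $\gamma(n_k)\geq|u|+|v|$. The words $w_0=u^Nv$ and $w_1=u^{N+1}v$ have coprime lengths. So there are $P',Q'\in\{w_0,w_1\}^*$ with $|Q'|=|P'|+1$. Choose $W\in w_0w_1\{w_0,w_1\}^*$ with $|W|\geq|Q'|$, and put
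\[
P=WP',\qquad Q=WQ',\qquad u_{k+1}=PQ,\qquad v_{k+1}=PQP.
\]
With $\ell_k=|P|$, the new lengths are $2\ell_k+1$ and $3\ell_k+1$, which are coprime. Both new words begin with $u_k$. So $x=\lim u_k$ exists, is uniformly recurrent, and is a concatenation of $u_k$ and $v_k$ for each $k$.

We claim that $c_x(n_k)\leq|u|+|v|$. Write $x$ as a concatenation of $w_0$ and $w_1$, and consider an occurrence of a factor of length $n_k$. Suppose that it meets both the first and the last copy of $u$ in some block $w_1$. Then its starting position, measured from the start of the block, lies between $1-|v|$ and $|u|-1$, and the factor is read in $vu^{N+1}v$. This gives at most $|u|+|v|-1$ factors. Otherwise we can delete from each block $w_1$ a first or last copy of $u$ that the occurrence does not meet. The factor then occurs in $w_0w_0w_0\cdots$, and is conjugate to $w_0$. This proves the claim, so $c_x(n_k)\leq\gamma(n_k)$.

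Let $\mathbb P$ be an ergodic invariant measure and let $\psi\circ\sigma=\lambda\psi$ with $|\psi|=1$. Given $\epsilon>0$, choose a function $\psi'$ of the first $L$ letters with $\|\psi-\psi'\|_1<\epsilon$. In the decomposition of $x$ into $u_{k+1}$ and $v_{k+1}$, every block has length at most $3\ell_k+1$ and contains a $P$ and a $Q$. Each $P$ and each $Q$ begins with $W$ and is followed by $W$, and $|W|>\ell_k/2$. Hence, for large $k$ and for both $\ell=\ell_k$ and $\ell=\ell_k+1$, the set
\[
Z_\ell=\{z\in X:z[0,L)=z[\ell,\ell+L)\}
\]
has measure at least $(|W|-L)/(3\ell_k+1)\geq1/7$. On $Z_\ell$ we have $\psi'\circ\sigma^\ell=\psi'$, so
\[
\frac{|\lambda^\ell-1|}{7}\leq\int_{Z_\ell}|\psi\circ\sigma^\ell-\psi|\,d\mathbb P\leq2\epsilon.
\]
Using both values of $\ell$, we get $|\lambda-1|\leq28\epsilon$. Thus $\lambda=1$, and $\mathbb P$ is weakly mixing.

Both letters occur in $x$ with bounded gaps, so $\mathbb P$ is not a point mass. It therefore does not have pure discrete spectrum, and the last assertion follows from Theorem~\ref{theor1} and Corollary~\ref{cor:spectrum}.
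\end{proof}

\end{document}
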